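\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Assumption}[Lemma]{Assumption}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Construction}{Construction}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{Short proofs of rare event asymptotics for the configuration model\\ and its exploration process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bhamidi, Budhiraja, Dupuis and Wu proved two main theorems on rare events in the sparse configuration model. One is a path space Large Deviation Principle (LDP) for an exploration process. The other, which they deduced from it by solving an infinite dimensional variational problem, gives the decay rate of the probability that some component has a prescribed degree distribution. We give short, self-contained and mutually independent proofs of both. For the LDP we work with jump counts, which lie in a fixed compact set, and we handle vanishing jump rates by deleting the jumps that have a small rate. For the component theorem we combine a first moment identity with the fact that, when half-edges are paired by exponential clocks, the resulting graph is independent of the pairing times. This also gives the matching upper bound when a positive fraction of the vertices have degree one, a case left open in their paper.
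\end{abstract}

\section{Introduction}\label{sec:intro}

Rare events in sparse random graphs have been studied both by counting and through stochastic processes. For the components of the Erd\H{o}s--R\'enyi graph see \cite{OC,Pu,AKP}, and for neighborhood statistics see \cite{BC}. This paper concerns the \emph{configuration model} $G_n$ with $n$ vertices and limiting degree distribution $\bs p=(p_k)_{k\ge1}$, whose typical component structure was found in \cite{MR,JL}.

For $\bs0\le\bs q\le\bs p$, consider the event
\begin{equation}\label{eq:event}
E^{n,\eps}(\bs q)\doteq\{\text{some component of $G_n$ has, for every $k$, between $n(q_k-\eps)$ and $n(q_k+\eps)$ vertices of degree $k$}\}.
\end{equation}
Bhamidi, Budhiraja, Dupuis and Wu \cite[Theorem 2.6]{BBDW} identified an explicit exponent $\tilde I_1(\bs q)$ such that $P(E^{n,\eps}(\bs q))\approx e^{-n\tilde I_1(\bs q)}$ when $\bs q$ prescribes more edges than vertices. They proved the lower bound for every $\bs p$ and the upper bound when $p_1=0$. Their proof rests on their other main result \cite[Theorem 2.16]{BBDW}, an LDP for an infinite dimensional jump process that explores $G_n$.

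We prove both results, as Theorems \ref{thm:comp} and \ref{thm:ldp}. The condition $p_1=0$ is removed, and a moment assumption is relaxed to uniform integrability. No result of \cite{BBDW} is used, nor any large deviation theorem or theorem on giant components. The tools are textbook ones: the inequalities of Jensen, Doob and Gronwall, the law of large numbers, and Stirling's formula.

\subsection{Proof techniques and relation to earlier work}

\emph{The exploration process.} The difficulty in the LDP is that the jump rates vanish at the boundary of the state space, and the process may return there many times. General results on vanishing rates such as \cite{AAPR} assume finitely many fixed jump vectors and Lipschitz rates, so they do not apply. The proof in \cite{BBDW} starts from a variational representation for functionals of Poisson random measures. It then needs a weak convergence analysis of controlled processes, a uniqueness theorem for perturbed controlled equations, and a separate proof that sub-level sets are compact.

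We use the classical exponential change of measure (see \cite{SW}), applied as in \cite{PR} to the numbers of jumps of each type. Two observations make this enough. First, the exploration makes $O(n)$ jumps in total, so the scaled counts lie in a fixed compact set and no tightness estimate is needed. Second, we may delete from a target path all jumps that draw on a nearly empty coordinate. By a monotonicity property of the reflection map, this barely lowers the rates of the remaining jumps (Lemma \ref{lem:delete}). The modified path can then be followed by finitely many independent Poisson processes, so no uniqueness question arises.

\emph{Component degree distributions.} In \cite{BBDW} the exponent is obtained from the LDP by a time change, the solution of an infinite system of Euler--Lagrange equations, and a case analysis of how the component is closed off. Here a first moment identity reduces the problem to the probability that a configuration model is connected. Reductions of this kind are standard; compare \cite{AKP}.

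A known way to estimate connectivity probabilities is to realize the connected graph as the giant component of a larger, suitably tuned random graph \cite{CMS}. This is done for multitype graphs in \cite{AV}, and for prescribed degrees by Bell, Donderwinkel and van der Hofstad \cite{BDH}. (For the method of \cite{BDH} we rely on the account in \cite{AV}.) That work is the closest to our Proposition \ref{prop:conn}, and we claim no priority for the value of the connectivity exponent.

Our argument stays in the given graph, so it needs neither a limit theorem for a giant component nor a passage from approximate to exact degrees. We pair half-edges with the exponential clocks of Janson and Luczak \cite{JL}. If the graph is connected and is finished by time $t$, then a clock has rung by time $t$ at every vertex but the first. As the graph is independent of the pairing times, this gives the upper bound at once, for every $n$. A law of large numbers for one scalar linear equation shows that the bound is sharp for the best $t$. Conditioning an exploration to reach every vertex has a precedent for the Erd\H{o}s--R\'enyi graph in \cite{HS}. The limit curve \eqref{eq:alpha} is essentially the optimal path of \cite{BBDW} on another time scale, and we check its positivity by their factorization.

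\subsection{Organization of the paper}

Section \ref{sec:results} states the two theorems. Section \ref{sec:counts} rewrites the exploration process in terms of jump counts. Sections \ref{sec:upper} and \ref{sec:lower} give local upper and lower bounds, which Section \ref{sec:ldp} combines into Theorem \ref{thm:ldp}. Sections \ref{sec:conn}--\ref{sec:aux} prove Theorem \ref{thm:comp} and can be read directly after Section \ref{sec:comp}.

\subsection{Notation}

Inequalities between sequences are coordinatewise, $\bs e_k$ is the $k$th unit vector, and $0\log0=0$. For $\bs z=(z_k)_{k\ge1}$ and $\bs x=(x_k)_{k\ge0}$ put
\[
M(\bs z)\doteq\frac12\sum_{k\ge1}kz_k,\qquad |\bs x|\doteq2|x_0|+\sum_{k\ge1}k|x_k|.
\]
For a path $f$ with real or sequence values, $\|f\|_S\doteq\sup_{0\le t\le S}|f(t)|$. Fix $T\in(0,\infty)$. We write $\mathcal D$ and $\mathcal D_\infty$ for the Skorokhod spaces of paths on $[0,T]$ with values in $\mathbb R$ and $\mathbb R^\infty$, where $\mathbb R^\infty$ has the product topology. Finally,
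\[
\Gamma(\psi)(t)\doteq\sup_{0\le s\le t}(\psi(t)-\psi(s)).
\]
When $\psi(0)=0$ this is the usual Skorokhod reflection of $\psi$.

\section{Assumptions and Results}\label{sec:results}

\subsection{The model and the standing assumption}

For each $n$, take $n$ vertices with positive degrees of even sum. Let $n_k$ be the number of vertices of degree $k$, and $\bs n\doteq(n_k)_{k\ge1}$. A vertex of degree $k$ carries $k$ half-edges, and $G_n$ is the multigraph given by a uniform perfect matching of all the half-edges. The following is assumed throughout.

\begin{Assumption}\label{ass}
There is a probability distribution $\bs p$ such that $n_k/n\to p_k$ for every $k\ge1$. Moreover, $u_j\doteq\sup_n\sum_{k\ge j}kn_k/n\to0$ as $j\to\infty$.
\end{Assumption}

The second condition follows from the uniform bound on a moment of order greater than one that is assumed in \cite{BBDW}. It gives $u_1<\infty$ and $\sum_{k\ge j}kp_k\le u_j$. Splitting off the terms with $k\ge j$ also shows that, along any subsequence,
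\begin{equation}\label{eq:ui}
\bs0\le\bs m^n\le\bs n\ \text{ and }\ m^n_k/n\to q_k\text{ for all }k\quad\Longrightarrow\quad\sum_{k\ge1}k\,|m^n_k/n-q_k|\to0 .
\end{equation}

\subsection{Asymptotics for component degree distributions}\label{sec:comp}

Let $\bs0\le\bs q\le\bs p$ satisfy
\begin{equation}\label{eq:surplus}
\sum_{k\ge1}kq_k>2\sum_{k\ge1}q_k .
\end{equation}
For $\bs z\ge\bs0$ with $M(\bs z)<\infty$ and $x\in[0,1)$, define
\begin{align*}
H(\bs z)&\doteq\sum_{k\ge1}z_k\log z_k-M(\bs z)\log M(\bs z),\\
K_x(\bs z)&\doteq M(\bs z)\log(1-x^2)-\sum_{k\ge1}z_k\log(1-x^k),\\
F_{\bs z}(x)&\doteq\sum_{k\ge3}kz_k\frac{x-x^{k-1}}{1-x^k}-z_1 .
\end{align*}
The series in $H$ converges because $-z\log z\le kz+e^{-k}$. Let $\beta=\beta(\bs q)$ be the unique zero of $F_{\bs q}$ in $[0,1)$, and put
\[
K(\bs q)\doteq K_\beta(\bs q),\qquad \tilde I_1(\bs q)\doteq H(\bs q)+H(\bs p-\bs q)-H(\bs p)+K(\bs q).
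\]

\begin{Remark}\label{rem:beta}
For $x=e^{-2s}$, the $k$th fraction in $F_{\bs q}$ equals $\sinh((k-2)s)/\sinh(ks)$. Its logarithmic derivative in $s$ is negative, since $y\coth y$ is strictly increasing for $y>0$. So the fraction increases strictly in $x$, from $0$ to $(k-2)/k$. By \eqref{eq:surplus}, $q_k>0$ for some $k\ge3$. Hence $F_{\bs q}$ increases strictly and continuously from $-q_1$ to $\sum_k(k-2)q_k>0$, and $\beta$ is well defined.

If $q_1=0$, then $\beta=0$ and $K(\bs q)=0$. In general $\beta$ agrees with the parameter of \cite{BBDW}, because
\[
xF_{\bs q}(x)=\sum_{k\ge1}kq_k-(1-x^2)\sum_{k\ge1}\frac{kq_k}{1-x^k}.
\]
\end{Remark}

\begin{Theorem}\label{thm:comp}
Let $\bs0\le\bs q\le\bs p$ satisfy \eqref{eq:surplus}. Then, whatever the value of $p_1$,
\[
\lim_{\eps\to0}\liminf_{n\to\infty}\frac1n\log P(E^{n,\eps}(\bs q))=\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log P(E^{n,\eps}(\bs q))=-\tilde I_1(\bs q).
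\]
\end{Theorem}

\subsection{The continuous time exploration process}

For $\bs x\in\mathbb R\times\mathbb R_+^\infty$ with $|\bs x|<\infty$, let
\[
r(\bs x)\doteq x_0^++\sum_{k\ge1}kx_k,\qquad r_0(\bs x)\doteq\frac{x_0^+}{r(\bs x)},\qquad r_k(\bs x)\doteq\frac{kx_k}{r(\bs x)}\quad(k\ge1),
\]
with all $r_k(\bs x)\doteq0$ when $r(\bs x)=0$. Thus $\sum_{k\ge0}r_k=1_{\{r>0\}}$. Directly from the definition, when $r(\bs y)>0$,
\begin{equation}\label{eq:lip}
|r_k(\bs x)-r_k(\bs y)|\le2|\bs x-\bs y|/r(\bs y).
\end{equation}
Also $|r(\bs x)-r(\bs y)|\le|\bs x-\bs y|$ for all $\bs x,\bs y$.

The Markov process $(\bs X^n,Y^n)$ starts from $\bs X^n(0)=\frac1n(-1,n_1,n_2,\dots)$ and $Y^n(0)=-\frac1n$. For each $k\ge0$ it makes a \emph{jump of type $k$} at rate $nr_k(\bs X^n)$. Such a jump, at time $t$,
\begin{itemize}
\item adds $(k-2)/n$ to $Y^n$;
\item adds $(k-2)/n$ to $X^n_0$ if $X^n_0(t-)\ge0$, and adds $k/n$ otherwise;
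\item subtracts $1/n$ from $X^n_k$ if $k\ge1$.
\end{itemize}
This is the process defined in \cite[Section 2.4]{BBDW} by stochastic differential equations. Here $nX^n_k$ counts the vertices of degree $k$ not yet reached, and $nX^n_0+1$ counts the unpaired half-edges at vertices already reached.

\subsection{Rate function and LDP}

Let $\mathcal C_T$ be the set of pairs $(\bs\zeta,\psi)$ with the following properties: $\psi$ is absolutely continuous with $\psi(0)=0$; $\zeta_0=\Gamma(\psi)$; and for $k\ge1$, $\zeta_k$ is absolutely continuous, nonincreasing and nonnegative with $\zeta_k(0)=p_k$. For such a pair, let $\mathcal S_T(\bs\zeta,\psi)$ be the set of sequences of measurable $\varphi_k:[0,T]\times[0,1]\to\mathbb R_+$, $k\ge0$, for which the functions
\begin{equation}\label{eq:control}
b_k(t)\doteq\int_0^t\int_0^{r_k(\bs\zeta(s))}\varphi_k(s,y)\,dy\,ds
\end{equation}
satisfy $\psi=\sum_{k\ge0}(k-2)b_k$ and $\zeta_k=p_k-b_k$ for $k\ge1$. With $\ell(x)\doteq x\log x-x+1$, set
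\[
I_T(\bs\zeta,\psi)\doteq\inf_{\bs\varphi\in\mathcal S_T(\bs\zeta,\psi)}\sum_{k\ge0}\int_0^T\int_0^1\ell(\varphi_k(s,y))\,dy\,ds
\]
on $\mathcal C_T$, and $I_T\doteq\infty$ elsewhere.

\begin{Theorem}\label{thm:ldp}
The function $I_T$ has compact sub-level sets in $\mathcal D_\infty\times\mathcal D$. The sequence $(\bs X^n,Y^n)$ satisfies the LDP in this space with speed $n$ and rate function $I_T$.
\end{Theorem}

\section{Representation by Jump Counts}\label{sec:counts}

A \emph{history} on $[0,S]$ is a finite list of jump times $0<t_1<t_2<\cdots\le S$ with types $k_1,k_2,\dots$. It is \emph{admissible} if, when $\bs X^n$ is built from it one jump at a time, $r_{k_i}(\bs X^n(t_i-))>0$ for every $i$. The history of the exploration process is a.s.\ admissible. With respect to Lebesgue measure for the times and counting measure for the types, it has density
\begin{equation}\label{eq:density}
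\exp\Big\{-n\int_0^S\sum_{k\ge0}r_k(\bs X^n(t))\,dt\Big\}\prod_i nr_{k_i}(\bs X^n(t_i-)).
\end{equation}
Let $nB^n_k(t)$ be the number of jumps of type $k$ in $[0,t]$, and $\bs B^n\doteq(B^n_k)_{k\ge0}$.

Let $\mathcal B$ be the set of sequences $\bs b=(b_k)_{k\ge0}$ of distribution functions of finite measures on $[0,T]$ such that $\sum_{k\ge j}kb_k(T)\le u_j$ for all $j\ge1$. Give $\mathcal B$ the metrizable topology of coordinatewise weak convergence. Weak convergence to an atomless measure implies uniform convergence of the distribution functions, and $u_j\to0$. Therefore
\begin{equation}\label{eq:polya}
\text{if no $db_k$ has an atom, the sets }\{\tilde{\bs b}:\|\tilde{\bs b}-\bs b\|_T<\eps\},\ \eps>0,\text{ form a neighborhood base at }\bs b .
\end{equation}
The set $\mathcal K\doteq\{\bs b\in\mathcal B:b_0(T)\le u_1\}$ is compact, since it is closed in a product of compact sets.

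Define the injective map $\Phi:\mathcal B\to\mathcal D_\infty\times\mathcal D$ by $\Phi(\bs b)\doteq(\bs\zeta,\psi)$, where
\[
\psi\doteq\sum_{k\ge0}(k-2)b_k,\qquad\zeta_0\doteq\Gamma(\psi),\qquad\zeta_k\doteq p_k-b_k\quad(k\ge1).
\]
From now on $(\bs\zeta,\psi)$ denotes $\Phi(\bs b)$, and similarly for $\tilde{\bs b}$ and $\bs b^\delta$. Put $\eta_n\doteq3/n+\sum_kk|n_k/n-p_k|$, which tends to $0$ by \eqref{eq:ui}.

\begin{Lemma}\label{lem:path}
Let $S\le T$ and $\bs b,\tilde{\bs b}\in\mathcal B$.
\begin{enumerate}
\item[(a)] $\|\bs\zeta-\tilde{\bs\zeta}\|_S+\|\psi-\tilde\psi\|_S\le6\|\bs b-\tilde{\bs b}\|_S$.
\item[(b)] For every admissible history on $[0,S]$, $\ \|\bs X^n-\bs\zeta\|_S+\|Y^n-\psi\|_S\le6\|\bs B^n-\bs b\|_S+\eta_n$.
\item[(c)] For every admissible history on $[0,T]$, $\ \bs B^n\in\mathcal K$ and $|\bs B^n(T)-\bs B^n(S)|\le2r(\bs X^n(S))+1/n$.
\end{enumerate}
\end{Lemma}

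\begin{proof}
(a) This follows from $\|\psi-\tilde\psi\|_S\le\|\bs b-\tilde{\bs b}\|_S$ and $\|\Gamma(\psi)-\Gamma(\tilde\psi)\|_S\le2\|\psi-\tilde\psi\|_S$.

(b) Let $\Psi\doteq\sum_k(k-2)B^n_k=Y^n+1/n$ and $V\doteq X^n_0+1/n\ge0$. The difference $V-\Psi$ changes only when $V$ leaves $0$, and it then increases by $2/n$. So $V(t)\ge\Psi(t)-\Psi(s)$ for all $s\le t$. If $V(t)>0$, then $V(t)=\Psi(t)-\Psi(s)+2/n$ for $s$ in the last interval before $t$ on which $V=0$. Hence $0\le V-\Gamma(\Psi)\le2/n$, that is, $|X^n_0-\Gamma(\Psi)|\le1/n$. As $X^n_k=n_k/n-B^n_k$ for $k\ge1$, this proves (b) for $\bs b=\bs B^n$. The general case follows from (a).

(c) For $k\ge1$ we have $B^n_k(T)-B^n_k(S)\le X^n_k(S)$. The quantity $V+\sum_{k\ge1}kX^n_k$ is nonnegative and nonincreasing, and it drops by $2/n$ at each jump of type $0$. It is at most $u_1$ at time $0$ and at most $r(\bs X^n(S))+1/n$ at time $S$. Both claims follow.
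\end{proof}

Let $\mathcal B_{ac}$ consist of the $\bs b\in\mathcal B$ such that every $b_k$ is absolutely continuous with $b_k(0)=0$, and $b_k(T)\le p_k$ for $k\ge1$. For $\bs b\in\mathcal B_{ac}$, both $\bs b$ and $\bs\zeta$ are continuous in the norm $|\cdot|$. Call a time $S$ \emph{regular} for $\bs b$ if $r(\bs\zeta(S))>0$. After a time at which $\bs\zeta=\bs0$, the $b_k$ with $k\ge1$ are constant, so $\psi$ is nonincreasing and $\bs\zeta$ stays at $\bs0$. Thus there are two cases:
\begin{equation}\label{eq:tau}
\text{all times are regular, or the regular times form an interval $[0,\tau)$ and $\bs\zeta=\bs0$ on $[\tau,T]$.}
\end{equation}
In the second case $0<\tau\le T$.

For $v,r\ge0$ let
\[
h(v,r)\doteq\sup_{\theta\in\mathbb R}\{\theta v-(e^\theta-1)r\}.
\]
Then $h(v,r)=r\ell(v/r)=v\log(v/r)-v+r$ for $r>0$, while $h(0,0)=0$ and $h(v,0)=\infty$ for $v>0$. For $\bs b\in\mathcal B_{ac}$ put
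\[
J_S(\bs b)\doteq\sum_{k\ge0}\int_0^Sh\big(b_k'(t),r_k(\bs\zeta(t))\big)\,dt .
\]
Let $J\doteq J_T$ on $\mathcal B_{ac}$, and $J\doteq\infty$ on the rest of $\mathcal B$.

\begin{Lemma}\label{lem:rate}
$I_T\circ\Phi=J$, and $I_T=\infty$ outside $\Phi(\mathcal B)$.
\end{Lemma}

\begin{proof}
Let $(\bs\zeta,\psi)\in\mathcal C_T$, and let $\bs\varphi\in\mathcal S_T(\bs\zeta,\psi)$ have finite cost. Then \eqref{eq:control} defines $\bs b\in\mathcal B_{ac}$ with $\Phi(\bs b)=(\bs\zeta,\psi)$. By Jensen's inequality in $y\in[0,r_k(\bs\zeta(s)))$, the cost of $\bs\varphi$ is at least $J(\bs b)$.

Conversely, let $J(\bs b)<\infty$. Then $\Phi(\bs b)\in\mathcal C_T$, and $b_k'=0$ a.e.\ where $r_k(\bs\zeta)=0$. Take $\varphi_k=b_k'/r_k(\bs\zeta)$ for $y<r_k(\bs\zeta)$, and $\varphi_k=1$ otherwise. This sequence lies in $\mathcal S_T(\Phi(\bs b))$ and has cost $J(\bs b)$. Since $\Phi$ is injective, the lemma follows.
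\end{proof}

\section{Local Upper Bound}\label{sec:upper}

For $\bs b\in\mathcal B$ define
\[
\Lambda(\bs b)\doteq\inf_U\limsup_{n\to\infty}\frac1n\log P(\bs B^n\in U),
\]
where $U$ ranges over the open neighborhoods of $\bs b$.

\begin{Lemma}\label{lem:upper}
$\Lambda(\bs b)\le-J(\bs b)$ for every $\bs b\in\mathcal B$.
\end{Lemma}

\begin{proof}
We may assume $\Lambda(\bs b)>-\infty$. For continuous functions $\theta_k$, all but finitely many of them zero,
\begin{equation}\label{eq:mart}
E\exp\Big\{n\sum_k\Big[\int_{[0,S]}\theta_k\,dB^n_k-\int_0^S(e^{\theta_k}-1)r_k(\bs X^n)\,dt\Big]\Big\}=1 .
\end{equation}
Indeed, \eqref{eq:density} times this exponential is the density of the history when the jump rates are $ne^{\theta_k}r_k$.

\emph{Step 1: absolute continuity.} Take $S=T$ and a single nonzero function $\theta_k\ge0$. Since $r_k\le1$, Markov's inequality and \eqref{eq:mart} give
\[
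\int_{[0,T]}\theta_k\,db_k\le-\Lambda(\bs b)+\int_0^T(e^{\theta_k}-1)\,dt .
\]
Let $\theta_k$ decrease to $\lambda1_C$, where $\lambda>0$ and $C$ is a closed Lebesgue null set. Then $\lambda\int_Cdb_k\le-\Lambda(\bs b)$ for all $\lambda$, so $\int_Cdb_k=0$. By inner regularity, the measure $db_k$ is absolutely continuous.

\emph{Step 2: times that are not regular.} By \eqref{eq:polya}, for each $\eps>0$ we have $P(\|\bs B^n-\bs b\|_T<\eps)>0$ for infinitely many $n$. As $B^n_k\le n_k/n$ for $k\ge1$, it follows that $\bs b\in\mathcal B_{ac}$. Lemma \ref{lem:path}(b,c) also gives $|\bs b(T)-\bs b(S)|\le2r(\bs\zeta(S))$ for all $S$. So in the second case of \eqref{eq:tau}, $\bs b$ is constant on $[\tau,T]$ and has no cost there. It therefore suffices to show that $J_S(\bs b)\le-\Lambda(\bs b)$ for regular $S$.

\emph{Step 3: regular times.} Let $S$ be regular. By \eqref{eq:lip} and Lemma \ref{lem:path}(b), $r_k(\bs X^n)$ is uniformly close to $r_k(\bs\zeta)$ on $[0,S]$ when $n$ is large and $\|\bs B^n-\bs b\|_T$ is small. Also $\tilde{\bs b}\mapsto\int_{[0,S]}\theta_k\,d\tilde b_k$ is continuous at $\bs b$. Hence Markov's inequality and \eqref{eq:mart} give
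\[
\sum_k\int_0^S\big[\theta_kb_k'-(e^{\theta_k}-1)r_k(\bs\zeta)\big]\,dt\le-\Lambda(\bs b).
\]
By bounded a.e.\ approximation, this extends to bounded measurable $\theta_k$. For $k\le j$, let $\theta_k(t)$ maximize the integrand over $[-j,j]$. Explicitly, truncate $\log(b_k'/r_k(\bs\zeta))$ at $\pm j$, reading $0/0$ as $1$. For $k>j$ let $\theta_k=0$. The integrands are then nonnegative and increase to $h(b_k',r_k(\bs\zeta))$ as $j\to\infty$. Monotone convergence completes the proof.
\end{proof}

\section{Local Lower Bound}\label{sec:lower}

The first lemma removes the jumps whose rates are small.

\begin{Lemma}\label{lem:delete}
Let $J(\bs b)<\infty$ and let $S$ be regular for $\bs b$. For all small $\delta>0$ there is $\bs b^\delta\in\mathcal B_{ac}$, for which $S$ is regular, such that:
\begin{enumerate}
\item[(a)] only finitely many $b^\delta_k$ are nonzero, and $r_k(\bs\zeta^\delta)$ is bounded away from $0$ a.e.\ on $\{t\le S:(b^\delta_k)'(t)>0\}$;
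\item[(b)] $\|\bs b^\delta-\bs b\|_T\to0$ and $\limsup J_S(\bs b^\delta)\le J_S(\bs b)$ as $\delta\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $\gamma\in(0,\delta]$ with $\sum_{k\ge1}k\min(p_k,\gamma)\le\delta^2$, and set
\[
\Delta_0\doteq\{t:\zeta_0(t)>\delta\},\qquad\Delta_k\doteq\{t:\zeta_k(t)>\gamma\}\quad(k\ge1),\qquad b^\delta_k(t)\doteq\int_0^t1_{\Delta_k}b_k'\,ds .
\]
Since $\zeta_k\le p_k\to0$, only finitely many $\Delta_k$ are nonempty. For $k\ge1$, monotonicity of $\zeta_k$ shows that the deleted mass $b_k(T)-b^\delta_k(T)$ is at most $\min(p_k,\gamma)$. Finite cost forces $b_k'=0$ a.e.\ on $\{\zeta_k=0\}$ for every $k\ge0$, so the deleted mass of type $0$ also tends to $0$. Hence $\|\bs b^\delta-\bs b\|_T\to0$. By Lemma \ref{lem:path}(a), $r(\bs\zeta^\delta)/r(\bs\zeta)\to1$ uniformly on $[0,S]$.

Deleting mass of type $0$ can only raise the increments $\psi(t)-\psi(s)$, $s\le t$. The other deletions lower them by at most $\delta^2$. The formula for $\Gamma$ thus gives $\zeta^\delta_0\ge\zeta_0-\delta^2$. Clearly $\zeta^\delta_k\ge\zeta_k$ for $k\ge1$. So $\zeta^\delta_k\ge(1-\delta)\zeta_k$ on $\Delta_k$ for every $k\ge0$, and there are constants $\kappa_\delta\to1$ such that
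\[
r_k(\bs\zeta^\delta)\ge\kappa_\delta\,r_k(\bs\zeta)\quad\text{on }\Delta_k\cap[0,S],\qquad k\ge0 .
\]
This proves (a). Since $\sum_kr_k(\bs\zeta^\delta)=1$ on $[0,S]$, it also gives
\begin{align*}
J_S(\bs b^\delta)&=S+\sum_k\int_0^S1_{\Delta_k}\Big(b_k'\log\frac{b_k'}{r_k(\bs\zeta^\delta)}-b_k'\Big)dt\\
&\le S+\sum_k\int_0^S1_{\Delta_k}\big(h(b_k',r_k(\bs\zeta))-r_k(\bs\zeta)\big)\,dt+|\bs b(T)|\,|\log\kappa_\delta| .
\end{align*}
As $\delta\to0$ we have $1_{\Delta_k}\to1_{\{\zeta_k>0\}}$, and the last integrand vanishes a.e.\ on $\{\zeta_k=0\}$ even without the indicator. By dominated convergence the right side tends to $S+J_S(\bs b)-S$.
\end{proof}

\begin{Lemma}\label{lem:lower}
If $J(\bs b)<\infty$ and $\eps>0$, then $\liminf_{n}\frac1n\log P(\|\bs B^n-\bs b\|_T<\eps)\ge-J(\bs b)$.
\end{Lemma}

\begin{proof}
\emph{Step 1: reduction to a regular time.} If $T$ is regular, let $S=T$. Otherwise finite cost forces $\bs b$ to be constant on $[\tau,T]$, and we choose $S<\tau$ with $2r(\bs\zeta(S))+|\bs b(T)-\bs b(S)|<\eps/2$. In both cases Lemma \ref{lem:path}(b,c) gives
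\[
\|\bs B^n-\bs b\|_T\le\eps/2+13\|\bs B^n-\bs b\|_S+2\eta_n+1/n .
\]
Take $\bs b^\delta$ from Lemma \ref{lem:delete}, with $\|\bs b^\delta-\bs b\|_T<\eps/30$. For large $n$, the event
\[
\mathcal T_n\doteq\{\|\bs B^n-\bs b^\delta\|_S\le n^{-1/3}\}
\]
implies $\|\bs B^n-\bs b\|_T<\eps$. By Lemma \ref{lem:delete}(b), it suffices to show that $\liminf_n\frac1n\log P(\mathcal T_n)\ge-J_S(\bs b^\delta)$ for each small $\delta$.

\emph{Step 2: comparison with Poisson processes.} Put $w_k\doteq(b^\delta_k)'$. Let $Q_n$ be the law on histories on $[0,S]$ under which the $nB^n_k$ are independent Poisson processes with intensities $nw_k$. Its density is $\exp\{-n\sum_k\int_0^Sw_k\,dt\}\prod_inw_{k_i}(t_i)$. Only finitely many $w_k$ are nonzero, so Doob's inequality gives $Q_n(\mathcal T_n)\to1$.

For large $n$, $Q_n$-almost every history in $\mathcal T_n$ is admissible. To see this, suppose that its first $i-1$ jumps are admissible. Lemma \ref{lem:path}(b), applied on $[0,t]$ with $t\uparrow t_i$, gives $|\bs X^n(t_i-)-\bs\zeta^\delta(t_i)|\le6n^{-1/3}+\eta_n$. Then \eqref{eq:lip} and Lemma \ref{lem:delete}(a) give
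\[
r_{k_i}(\bs X^n(t_i-))=(1+o(1))\,r_{k_i}(\bs\zeta^\delta(t_i))>0,
\]
uniformly in $i$ and in the history. So the $i$th jump is admissible too.

A history in $\mathcal T_n$ has $O(n)$ jumps, and $\sum_kr_k\le1$. By \eqref{eq:density} and the last display, the ratio of the $P$-density to the $Q_n$-density on $\mathcal T_n$ is at least $e^{-nL_n-o(n)}$, where
\[
L_n\doteq S+\sum_k\Big[\int_{[0,S]}\log\frac{w_k}{r_k(\bs\zeta^\delta)}\,dB^n_k-\int_0^Sw_k\,dt\Big].
\]
Each function $w_k\log(w_k/r_k(\bs\zeta^\delta))$ is integrable because $J_S(\bs b^\delta)<\infty$. So under $Q_n$, $L_n$ is distributed as the average of $n$ independent copies of an integrable random variable with mean $J_S(\bs b^\delta)$. By the law of large numbers, for any $a>J_S(\bs b^\delta)$,
\[
P(\mathcal T_n)\ge e^{-na-o(n)}\,Q_n(\mathcal T_n\cap\{L_n\le a\})=e^{-na-o(n)}.\qedhere
\]
\end{proof}

\section{Compact Sub-level Sets and Proof of Theorem \ref{thm:ldp}}\label{sec:ldp}

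Lemmas \ref{lem:upper} and \ref{lem:lower}, with \eqref{eq:polya}, show that $J=-\Lambda$. By its definition, $\Lambda$ is upper semicontinuous and equals $-\infty$ outside the compact set $\mathcal K$. So $\{J\le a\}$ is compact for every $a<\infty$. The map $\Phi$ is continuous on this set, by \eqref{eq:polya} and Lemma \ref{lem:path}(a). By Lemma \ref{lem:rate}, $\{I_T\le a\}=\Phi(\{J\le a\})$ is therefore compact.

Let $J(\bs b)<\infty$, and let $O\subset\mathcal D_\infty\times\mathcal D$ be an open set containing $\Phi(\bs b)$. By Lemma \ref{lem:path}(b), there is $\eps>0$ such that for all large $n$,
\begin{equation}\label{eq:transfer}
\|\bs B^n-\bs b\|_T<\eps\quad\Longrightarrow\quad(\bs X^n,Y^n)\in O .
\end{equation}
With Lemmas \ref{lem:lower} and \ref{lem:rate}, this is the large deviation lower bound.

For the upper bound, let $C\subset\mathcal D_\infty\times\mathcal D$ be closed and let $a<\inf_CI_T$. Every $\bs b\in\mathcal K$ has an open neighborhood $U$ such that
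\[
\limsup_{n\to\infty}\frac1n\log P\big(\bs B^n\in U,\ (\bs X^n,Y^n)\in C\big)\le-a .
\]
If $J(\bs b)>a$, this follows from Lemma \ref{lem:upper}. If $J(\bs b)\le a$, then $\Phi(\bs b)\notin C$, and it follows from \eqref{eq:polya} and \eqref{eq:transfer} with $O=C^c$. Finitely many of these neighborhoods cover $\mathcal K$, and $\bs B^n\in\mathcal K$ a.s. Hence $\limsup_n\frac1n\log P((\bs X^n,Y^n)\in C)\le-a$. Letting $a\uparrow\inf_CI_T$ completes the proof. \qed

\section{The Connectivity Problem}\label{sec:conn}

A \emph{degree configuration} is a nonzero, finitely supported sequence $\bs m=(m_k)_{k\ge1}$ of nonnegative integers with $\sum_kkm_k$ even. Let $c(\bs m)$ be the probability that the configuration model with $m_k$ vertices of degree $k$ is connected. In this section we show that $K(\bs q)$ is the decay rate of $c(\bs m)$ when $\bs m\approx n\bs q$. We use the following rooted version of the construction in \cite{JL}.

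\begin{Construction}\label{con}
Take vertices with $2M$ half-edges in total, order the half-edges, and call one vertex the root. Give the half-edges independent exponential clocks of rate one. At time $0$ only the root is awake, and its first half-edge is \emph{held}.

When the clock of an unpaired half-edge other than the held one rings, pair the two, and wake the vertex of the ringing half-edge if it is asleep. Then hold the first unpaired half-edge at an awake vertex. If there is none, hold the first remaining unpaired half-edge, if any, and wake its vertex. Clocks of held or paired half-edges are ignored.
\end{Construction}

Fix $t\in(0,\infty)$ and put $x\doteq e^{-t}$. Let $R(t)$ be the number of edges not yet formed at time $t$. Let $\sigma$ be the time at which the last edge of the root's component is formed. For a vertex $v$ other than the root, let $d_v$ be its degree and $\xi_v$ the first time at which one of its clocks rings. The $\xi_v$ are independent exponentials with rates $d_v$, so
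\begin{equation}\label{eq:W}
W\doteq\{\xi_v\le t\text{ for all }v\ne\text{root}\}\qquad\text{satisfies}\qquad P(W)=\prod_{v\ne\text{root}}(1-x^{d_v}).
\end{equation}
While the root's component is being built, a vertex can wake only through the first ring of its own clocks, and it then joins that component. Hence
\begin{equation}\label{eq:conn}
\text{the graph is connected if and only if $\xi_v\le\sigma$ for all $v\ne$ root.}
\end{equation}
The next two lemmas are proved in Section \ref{sec:aux}.

\begin{Lemma}\label{lem:clock}
The matching produced by Construction \ref{con} is uniform and is independent of $R(t)$. Moreover, for $0\le i\le M$,
\[
P(R(t)=0)\ge\frac{(1-x^2)^M}{2M},\qquad P(R(t)\le i)\le\binom Mi(1-x^2)^{M-i}.
\]
\end{Lemma}

\begin{Lemma}\label{lem:lln}
Along a sequence of values of $n$, apply Construction \ref{con} to a root of degree $a_n$ together with $m^n_k\le n_k$ other vertices of degree $k$, $k\ge1$. Suppose that $a_n/n\to a\in(0,\infty)$, that $m^n_k/n\to z_k$ for all $k$, and that $F_{\bs z}(x)\ge0$. Then, with $\rho\doteq ax^2+xF_{\bs z}(x)$,
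\[
P\big(\text{the graph is connected and }R(t)\le n\rho\ \big|\ W\big)\to1 .
\]
\end{Lemma}

\begin{Proposition}\label{prop:conn}
Along a sequence of values of $n$, let $\bs m^n\le\bs n$ be degree configurations with $m^n_k/n\to q_k$ for all $k$, where $\bs q$ satisfies \eqref{eq:surplus}. Then $\frac1n\log c(\bs m^n)\to-K(\bs q)$.
\end{Proposition}

\begin{proof}
By \eqref{eq:ui}, $M(\bs m^n)/n\to M(\bs q)$ and $K_x(\bs m^n)/n\to K_x(\bs q)$. Also, $K_x(\bs q)$ is continuous in $x\in[0,1)$.

\emph{Upper bound.} Apply Construction \ref{con} to a degree configuration $\bs m$, with any of its vertices as the root. If the graph is connected and $R(t)=0$, then $W$ occurs, by \eqref{eq:conn}. By independence, $c(\bs m)P(R(t)=0)\le P(W)$. So \eqref{eq:W} and Lemma \ref{lem:clock} give, for every $x\in(0,1)$,
\[
c(\bs m)\le\frac{2M(\bs m)}{1-x}\cdot\frac{\prod_k(1-x^k)^{m_k}}{(1-x^2)^{M(\bs m)}}=\frac{2M(\bs m)}{1-x}\,e^{-K_x(\bs m)}.
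\]
Take $\bs m=\bs m^n$, let $n\to\infty$, and then let $x\downarrow\beta$.

\emph{Lower bound.} Fix $d\ge3$ with $q_d>0$. Fix $x\in(\beta,1)$, so that $F_{\bs q}(x)>0$ by Remark \ref{rem:beta}. Take $\delta\in(0,q_d/2)$ so small that $\bs z\doteq\bs q-\delta\bs e_d$ has $F_{\bs z}(x)>0$, and put
\[
\rho\doteq(d-2)\delta x^2+xF_{\bs z}(x),\qquad j\doteq\lfloor\delta n\rfloor,\qquad i\doteq\lfloor\rho n\rfloor,\qquad M_n\doteq M(\bs m^n).
\]
If we let $\delta\downarrow0$ and then $x\downarrow\beta$, then $\rho\to0$. We may therefore assume $\delta+\rho<M(\bs q)$. Below, $n$ is large.

We first create a root of large degree. Start with a vertex of degree $d$ as the root, and pair one of its half-edges uniformly at random. If the partner belongs to another vertex of degree $d$, contract the new edge into the root and repeat. Given the earlier successes, each of the first $j-1$ attempts succeeds with probability at least
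\[
\frac{d(m^n_d-j)}{2M_n}\ge c_0\doteq\frac{q_d}{2M(\bs q)}\in(0,1).
\]
After $j-1$ successes the root has degree $j(d-2)+2$, the other vertices have degree counts $\bs m^n-j\bs e_d$, and the remaining half-edges are matched uniformly into $M_n-j+1$ edges. Let $c_n'$ be the probability that this rooted model is connected. Contraction does not affect connectivity, so $c(\bs m^n)\ge c_0^{\,j}c_n'$.

Apply Lemma \ref{lem:lln} to the rooted model, with $a=(d-2)\delta$. By independence and \eqref{eq:W},
\[
c_n'\,P(R(t)\le i)=P(\text{connected},\ R(t)\le i)\ge\tfrac12P(W)\ge\tfrac12\prod_k(1-x^k)^{m^n_k}.
\]
Lemma \ref{lem:clock} gives $P(R(t)\le i)\le(eM_n/i)^i(1-x^2)^{M_n-j-i}$. Therefore
\[
\liminf_{n\to\infty}\frac1n\log c(\bs m^n)\ge-K_x(\bs q)+\delta\log c_0+(\delta+\rho)\log(1-x^2)-\rho\log\frac{eM(\bs q)}{\rho}.
\]
As $\delta\downarrow0$ and then $x\downarrow\beta$, the right side tends to $-K(\bs q)$.
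\end{proof}

\section{Proof of Theorem \ref{thm:comp}}\label{sec:proofcomp}

For a degree configuration $\bs m\le\bs n$, let $N_{\bs m}$ be the number of components of $G_n$ having exactly $m_k$ vertices of degree $k$ for every $k$. A given vertex set with these degree counts is matched within itself with probability
\[
\frac{(2M(\bs m)-1)!!\,(2M(\bs n)-2M(\bs m)-1)!!}{(2M(\bs n)-1)!!}=\binom{M(\bs n)}{M(\bs m)}\binom{2M(\bs n)}{2M(\bs m)}^{-1},
\]
where $(-1)!!=1$. Given this, it is connected with probability $c(\bs m)$. Hence
\begin{equation}\label{eq:first}
EN_{\bs m}=c(\bs m)\binom{M(\bs n)}{M(\bs m)}\binom{2M(\bs n)}{2M(\bs m)}^{-1}\prod_{k\ge1}\binom{n_k}{m_k}.
\end{equation}
Since $N_{\bs m}\le n$, we also have $n^{-1}EN_{\bs m}\le P(N_{\bs m}\ge1)\le EN_{\bs m}$.

Let $\bs m^n$ be as in Proposition \ref{prop:conn}, and put $f(a,b)\doteq a\log a-b\log b-(a-b)\log(a-b)$. By Stirling's formula, $\frac1n\log\binom{a_n}{b_n}\to f(a,b)$ whenever $0\le b_n\le a_n$, $a_n/n\to a$ and $b_n/n\to b$. We may sum these limits over $k$, because
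\[
0\le\frac1n\sum_{k\ge j}\log\binom{n_k}{m^n_k}\le\sum_{k\ge j}\frac{n_k}{n}\le u_j .
\]
As $f(2a,2b)=2f(a,b)$, \eqref{eq:first} and Proposition \ref{prop:conn} give
\begin{equation}\label{eq:local}
\frac1n\log P(N_{\bs m^n}\ge1)\to-K(\bs q)-f(M(\bs p),M(\bs q))+\sum_{k\ge1}f(p_k,q_k)=-\tilde I_1(\bs q).
\end{equation}

\emph{Lower bound.} Take $m^n_k=\min(n_k,\lfloor nq_k\rfloor)$, and remove one vertex of odd degree if the total degree is odd. By \eqref{eq:ui}, for each $\eps>0$ we have $\{N_{\bs m^n}\ge1\}\subset E^{n,\eps}(\bs q)$ for large $n$. Now apply \eqref{eq:local}.

\emph{Upper bound.} Let $L\doteq\lim_{\eps\to0}\limsup_n\frac1n\log P(E^{n,\eps}(\bs q))$. This limit exists by monotonicity and is finite by the lower bound. Choose a subsequence, and numbers $\eps_n\to0$, along which $\frac1n\log P(E^{n,\eps_n}(\bs q))\to L$. Let $\bs m^n$ maximize $P(N_{\bs m}\ge1)$ among the degree configurations $\bs m\le\bs n$ with $\sup_k|m_k/n-q_k|\le\eps_n$. Then
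\[
P(E^{n,\eps_n}(\bs q))\le P(N_{\bs m^n}\ge1)\prod_{k\ge1}(n_k+1).
\]
For every $j$ the product is at most $(n+1)^je^{nu_j}$, so it is $e^{o(n)}$. By \eqref{eq:local}, $L\le-\tilde I_1(\bs q)$. \qed

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:clock}}

When $j$ edges remain to be formed, $2j-1$ half-edges are neither paired nor held. Given the past, their residual clocks are independent exponentials of rate one. So the partner of the held half-edge is uniform among them, and the waiting time is an independent exponential of rate $2j-1$. It follows that the matching is uniform and independent of the waiting times. These are independent with rates $2M-1,2M-3,\dots,1$, and they determine $R(t)$.

For comparison, take $M$ independent exponential lifetimes of rate $2$. The gaps between successive deaths are independent with rates $2M,2M-2,\dots,2$. The number $R^*$ of survivors at time $t$ is binomial with parameters $M$ and $x^2$. The exponential density of rate $2j-1$ is everywhere at least $\frac{2j-1}{2j}$ times that of rate $2j$. Hence
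\[
P(R(t)=0)\ge P(R^*=0)\prod_{j=1}^M\frac{2j-1}{2j}\ge(1-x^2)^M\prod_{l=2}^{2M}\frac{l-1}{l}=\frac{(1-x^2)^M}{2M}.
\]
Our waiting times are also stochastically longer than these gaps, so $P(R(t)\le i)\le P(R^*\le i)$. The event $R^*\le i$ requires some set of $M-i$ lifetimes to end by time $t$. A union bound gives the second inequality. \qed

\subsection{Proof of Lemma \ref{lem:lln}}

All probabilities in this proof are conditional on $W$. Put $\tilde z_k\doteq z_k/(1-x^k)$. The $\xi_v$ are still independent, with distribution functions $(1-e^{-d_vs})/(1-x^{d_v})$ for $s\le t$. Apply the Glivenko--Cantelli theorem to each degree $k<j$, and bound the contribution of the larger degrees by $u_j$. This shows that
\[
g_n(s)\doteq\frac1n\sum_{v\ne\text{root}}(d_v-2)1_{\{\xi_v\le s\}}\ \longrightarrow\ g(s)\doteq\sum_{k\ge1}(k-2)\tilde z_k(1-e^{-ks})
\]
uniformly on $[0,t]$, in probability.

For $s\le\sigma$, let $A(s)$ be the number of unpaired half-edges at the vertices joined to the root by time $s$, including the root itself. Then $A(0)=a_n$ and $A(\sigma)=0$. Condition further on all the $\xi_v$, and on which half-edge of each $v$ rings first. The other clocks of $v$ then ring at $\xi_v$ plus independent exponentials of rate one, and the clocks of the root are unaffected. So, until $\sigma$, the process $A$ changes by $d_v-2$ at each $\xi_v$, and it also drops by $2$ at rate $A-1$. Thus
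\[
A(s)=a_n+ng_n(s)-2\int_0^s(A(u)-1)\,du-2Z(s),\qquad s\le t\wedge\sigma,
\]
where the martingale $Z$ is the compensated number of drops of the second kind, stopped at $\sigma$. Each drop forms an edge, so $EZ(t)^2=O(n)$. Doob's inequality gives $\|Z\|_t/n\to0$ in probability. By Gronwall's inequality,
\begin{equation}\label{eq:fluid}
\sup_{s\le t\wedge\sigma}|A(s)/n-\alpha(s)|\to0\quad\text{in probability},
\end{equation}
where $\alpha$ solves $\alpha(s)=a+g(s)-2\int_0^s\alpha(u)\,du$. Differentiation verifies that, with $y\doteq e^{-s}$,
\begin{equation}\label{eq:alpha}
\alpha(s)=ay^2+\sum_{k\ge1}k\tilde z_k(y^2-y^k)=ay^2+y(1-y)\Big[\sum_{k\ge3}k\tilde z_k(y+\dots+y^{k-2})-\tilde z_1\Big],\qquad s>0 .
\end{equation}
The bracket is nondecreasing in $y$, and at $y=x$ it equals $F_{\bs z}(x)/(1-x)\ge0$. Hence $\alpha\ge ax^2>0$ on $[0,t]$, and $\alpha(t)=\rho$.

Since $A(\sigma)=0$, \eqref{eq:fluid} shows that, with probability tending to one, $\sigma>t$ and $A(t)\le2n\rho$. On this event and $W$, every vertex has been joined to the root by time $t$. So the graph is connected, and $R(t)=A(t)/2\le n\rho$. \qed

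\end{document}
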